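\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cp}{\mathbin{\Box}}
\newcommand{\join}{\star}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\MH}{MH}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rank}{rank}

\title{Magnitude homology by induction on length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hepworth and Willerton showed that the magnitude of a graph is the graded
Euler characteristic of a homology theory, and that this theory satisfies
K\"unneth and Mayer--Vietoris theorems and is diagonal on joins.
We give short proofs of these results at full strength.
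They all come from one formula, for the boundary of a tuple with a new
vertex placed in front. No simplicial sets, Morse matchings or derived
functors are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
The magnitude $\#X$ of a graph $X$ is an integer power series introduced by
Leinster~\cite{Leinster}. It is the sum of the \emph{weights} $w(u)$ of the
vertices, which are determined by the equations
\begin{equation}\label{weighting}
  \sum_{u} q^{d(a,u)}\,w(u)=1\qquad\text{for every vertex $a$.}
\end{equation}
The main result of Hepworth and Willerton~\cite{HW} is that magnitude,
together with its properties, is categorified by the magnitude homology
groups $\MH_{k,l}(X)$. The result has four parts.
\begin{itemize}
\item The graded Euler characteristic of $\MH_{\ast,\ast}(X)$ is $\#X$
  (Theorem~\ref{euler}).
\item Cartesian products have a K\"unneth sequence (Theorem~\ref{kunneth}).
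\item Projecting decompositions satisfy excision and have a split
  Mayer--Vietoris sequence (Theorems~\ref{excision} and~\ref{MV}).
\item Joins of non-empty graphs are diagonal (Theorem~\ref{joins}).
\end{itemize}
We prove all four, over $\Z$, for graphs that need not be connected, and
with all the naturality statements. The first part already has a proof of a
few lines, and we claim no improvement there. The work in~\cite{HW} lies in
the other three, each of which has its own apparatus.

Here one observation serves for all of them. Equation~\eqref{weighting}
expresses the coefficient of $q^l$ in $w(a)$ through coefficients of lower
powers of $q$. Correspondingly, the magnitude chains of length $l>0$ that
start at $a$ combine with chains of smaller length to form a contractible
complex $P_l(a)$, the contraction being to place $a$ in front of a tuple.
This lets us argue by induction on $l$, modifying tuples only at the front.

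The complex $P_l(a)$ is not new: it is a graded piece of the normalised bar
resolution for the distance algebra of Asao and Ivanov~\cite{AI}.
The strategy is modelled on Leinster's proofs of the numerical product and
inclusion-exclusion formulas, which verify~\eqref{weighting}.

\subsection{Comparison with earlier proofs}

\subsubsection{Products}
The K\"unneth theorem is deduced in~\cite{HW} from a reduced form of the
Eilenberg--Zilber theorem for pointed simplicial sets. Another route is to
identify magnitude homology with $\Tor$ over the distance
algebra~\cite{AI}, and to note that cartesian products of graphs give tensor
products of algebras~\cite[Section~3.1]{CX}. Our induction is an instance of
the classical comparison argument for acyclic constructions, due to Cartan
and Moore. For this theorem the saving is in prerequisites more than in
length: neither the Eilenberg--Zilber theorem nor the identification with
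$\Tor$ is used.

\subsubsection{Unions}
The proof of excision in~\cite{HW} passes through two nested filtrations and
three families of auxiliary complexes to a homotopy that is checked in three
cases. Bottinelli and Kaiser~\cite{BK} extended the theorem to metric spaces.
Tajima and Yoshinaga~\cite{TY} reproved it, at the level of homotopy types,
by building a matching on an order complex, showing it to be acyclic, and
applying discrete Morse theory. Chan and Xing~\cite[Section~3.3]{CX} recast
the Mayer--Vietoris theorem in terms of distance algebras.

We keep from~\cite{HW} the idea of inserting the projection $\pi(a)$ of a
vertex $a$. We also use the fact that $a$ and $\pi(a)$ look alike from the
other half of the graph, a module-theoretic form of which appears
in~\cite{CX}. However, we never have to locate the place where a tuple
crosses between the two halves. So there is no matching to analyse, and no
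homotopy to check other than the contraction of $P_l(a)$.

\subsubsection{Diagonality}
For joins, \cite{HW} uses a filtration, a height function, and a sequence of
operators subject to five compatibility relations. Gu~\cite{Gu} treats the
larger class of pawful graphs by algebraic Morse theory, with a six-clause
matching rule and an argument excluding zig-zag cycles. Closest to our proof
is that of Misawa, Nishimura, Saito and Tanaka~\cite{MNST}, who also induct
on length and work at the front of a tuple. They show that a still larger
class, the reducive graphs, is diagonal, using families of subsets of vertex
neighbourhoods and homotopy equivalences of the associated quotient
complexes. Joins are then covered because pawful graphs are weakly modular
and weakly modular graphs are reducive.

Our argument is confined to joins, and consists of two paragraphs that write
a given cycle as a boundary. It involves no filtration, quotient complex or
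exact sequence. Unwinding its recursion produces the alternating tuples
$(x,y,x,y,\ldots)$ of~\cite{HW}, but the recursion makes the heights and the
five relations unnecessary.

\subsection{Organisation of the paper}
Section~\ref{definitions} recalls the definitions and
Section~\ref{statements} states the theorems precisely.
Section~\ref{cone:section} introduces $P_l(a)$ and obtains the Euler
characteristic formula. Products, unions and joins are dealt with in
Sections~\ref{kunneth:section}, \ref{MV:section} and~\ref{join:section},
which can be read in any order. Beyond elementary facts about chain
complexes, the only result we quote is the algebraic K\"unneth theorem.

\section{Magnitude and magnitude homology}\label{definitions}

The definitions in this section and the next are those
of~\cite{Leinster,HW}. Graphs are finite, simple and undirected, and $d$ is
the shortest path distance, with value $\infty$ between different components.
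Put $q^\infty=0$. The matrix $(q^{d(a,u)})$ is the identity modulo $q$,
so~\eqref{weighting} has a unique solution over $\Z[[q]]$, and
$\#X=\sum_u w(u)$.

\begin{definition}[Magnitude homology]
A \emph{generator} of degree $k$ is a tuple $x=(x_0,\ldots,x_k)$ of vertices
of $X$, with consecutive entries distinct, whose \emph{length}
$\ell(x)=\sum_i d(x_{i-1},x_i)$ is finite. The generators of degree $k$ and
length $l$ form a basis of the free abelian group $\MC_{k,l}(X)$. Put
\[
  \partial=\sum_{i=1}^{k-1}(-1)^i\partial_i,
\]
where $\partial_i$ deletes $x_i$ if the length is unchanged by doing so, and
gives $0$ otherwise. Then $\MH_{k,l}(X)=\HH_k(\MC_{\ast,l}(X))$.
\end{definition}

Deleting an entry never increases length. Hence two successive deletions
survive, in either order, exactly when the final tuple still has length $l$.
The two orders carry opposite signs, and so $\partial^2=0$.

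A \emph{map of graphs} is a distance non-increasing function $f$ on vertices.
The induced map $f_\#$ applies $f$ to every entry of a generator if this
leaves the length unchanged, and gives $0$ otherwise. The same monotonicity
argument shows that $f_\#$ is a chain map and that $(gf)_\#=g_\#f_\#$.
We write $f_\ast$ for the map on homology.

The differential fixes the first and last entries of a generator.
In particular $\MC_{\ast,l}(X)=\bigoplus_a C_l(a)$, where $C_l(a)$ is the
subcomplex spanned by the generators of length $l$ that start at $a$.

\begin{theorem}[Categorification]\label{euler}
For every graph $X$,
\[
  \#X=\sum_{k,l\geq0}(-1)^k\rank\bigl(\MH_{k,l}(X)\bigr)\,q^l.
\]
\end{theorem}

The proof is at the end of Section~\ref{cone:section}.

\section{Products, unions and joins}\label{statements}

\subsection{Cartesian products}
The graph $G\cp H$ has vertex set $V(G)\times V(H)$ and distance
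$d((a,b),(a',b'))=d(a,a')+d(b,b')$.

\begin{definition}[The exterior product]
Let $x$ and $y$ be generators for $G$ and $H$, of degrees $r$ and $s$.
Consider lattice paths $\sigma$ from $(0,0)$ to $(r,s)$ made of horizontal
steps $(1,0)$ and vertical steps $(0,1)$. Replacing each point $(i,j)$ of
$\sigma$ by $(x_i,y_j)$ gives a generator $z_\sigma$ for $G\cp H$, of length
$\ell(x)+\ell(y)$. Put
\[
  x\cp y=\sum_\sigma(-1)^{n(\sigma)}z_\sigma,
\]
where $n(\sigma)$ counts the pairs consisting of a vertical step and a later
horizontal step.
\end{definition}

\begin{theorem}[K\"unneth]\label{kunneth}
The exterior product is a chain map, and it induces the first map in a
natural short exact sequence
\begin{multline*}
  0\to\MH_{\ast,\ast}(G)\otimes\MH_{\ast,\ast}(H)
  \to\MH_{\ast,\ast}(G\cp H)\\
  \to\Tor\bigl(\MH_{\ast-1,\ast}(G),\MH_{\ast,\ast}(H)\bigr)\to0,
\end{multline*}
which splits. Thus the first map is always a rational isomorphism, and it is
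an isomorphism when one of the two factors is torsion-free.
\end{theorem}

\subsection{Projecting decompositions}
A subgraph of $X$ is \emph{convex} if its own distances agree with those
of $X$.

\begin{definition}[Projecting decompositions]
Let $X=G\cup H$ and $K=G\cap H$, and let $H_K$ be the union of the components
of $H$ that meet $K$. We call $(X;G,H)$ a \emph{projecting decomposition} if
$K$ is convex in $X$ and each $h\in H_K$ has a vertex $\pi(h)\in K$ with
\[
  d_H(h,u)=d_H(h,\pi(h))+d_H(\pi(h),u)\qquad\text{for all }u\in K.
\]
A \emph{decomposition map} to $(X';G',H')$ is a map $f\colon X\to X'$ that
takes $G$ into $G'$ and $H$ into $H'$. It is \emph{projecting} if moreover
$H_K=H\cap f^{-1}(H'_{K'})$ and $f\pi=\pi f$ on $H_K$.
\end{definition}

We say that a generator \emph{lies in} a subgraph if all its entries do.
The generators for $X$ that lie in $G$ or lie in $H$ span a subcomplex
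$\MC_{\ast,\ast}(G,H)$.

\begin{theorem}[Excision]\label{excision}
For a projecting decomposition $(X;G,H)$, the inclusion of
$\MC_{\ast,\ast}(G,H)$ in $\MC_{\ast,\ast}(X)$ is a quasi-isomorphism.
\end{theorem}

\begin{theorem}[Mayer--Vietoris]\label{MV}
For a projecting decomposition $(X;G,H)$, the inclusions $j^G,j^H$ of $K$ in
$G,H$ and the inclusions $i^G,i^H$ of $G,H$ in $X$ give a split short exact
sequence
\begin{multline*}
  0\to\MH_{\ast,\ast}(K)
  \xrightarrow{(j^G_\ast,-j^H_\ast)}
  \MH_{\ast,\ast}(G)\oplus\MH_{\ast,\ast}(H)\\
  \xrightarrow{i^G_\ast+i^H_\ast}\MH_{\ast,\ast}(X)\to0.
\end{multline*}
Decomposition maps respect the sequence, and projecting decomposition maps
respect the splitting.
\end{theorem}

\subsection{Joins}
The \emph{join} $G\join H$ consists of disjoint copies of $G$ and $H$, which
we call its \emph{sides}, together with all edges from one side to the other.

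\begin{theorem}[Joins are diagonal]\label{joins}
If $G$ and $H$ are non-empty, then $\MH_{k,l}(G\join H)=0$ whenever $k\neq l$.
\end{theorem}

\section{Categorifying the weighting equation}\label{cone:section}

In this section we set up the tool used in all the proofs.
Fix a vertex $a$ of a graph $X$. For a generator $x=(x_0,\ldots,x_k)$ in the
component of $a$, put
\begin{align*}
  a\cdot x&=
  \begin{cases}
    (a,x_0,\ldots,x_k)&\text{if }x_0\neq a,\\
    0&\text{if }x_0=a,
  \end{cases}\\
  \delta_a x&=
  \begin{cases}
    (x_1,\ldots,x_k)&\text{if $k\geq1$ and }d(a,x_0)+d(x_0,x_1)=d(a,x_1),\\
    0&\text{otherwise,}
  \end{cases}
\end{align*}
and extend linearly. Separating the first face of $a\cdot x$ from the others
gives
\begin{equation}\label{front}
  \partial(a\cdot c)=-a\cdot(\delta_a c+\partial c)
  \qquad\text{if no generator in $c$ starts at $a$.}
\end{equation}

\begin{definition}[The weighting complex]
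Let $P_l(a)$ be freely spanned by the generators $x$ with
$d(a,x_0)+\ell(x)=l$. Give it the differential $\partial^a=\delta_a+\partial$.
\end{definition}

Thus $\partial^a$ is the alternating sum of those deletions of
$x_0,\ldots,x_{k-1}$ that preserve $d(a,x_0)+\ell(x)$. No deletion increases
this quantity, so $\partial^a$ squares to zero for the same reason that
$\partial$ does. The complex $P_0(a)$ is spanned by $(a)$.

\begin{lemma}\label{cone}
If $l>0$ then $\partial^a(a\cdot c)+a\cdot\partial^a c=c$ for all
$c\in P_l(a)$. In other words, $c\mapsto a\cdot c$ contracts $P_l(a)$.
\end{lemma}

\begin{proof}
Let $x$ be a generator. If $x_0\neq a$, add the equation
$\delta_a(a\cdot x)=x$ to~\eqref{front}. If $x_0=a$, then $a\cdot x$ and
$a\cdot\partial x$ vanish, and $a\cdot\delta_a x=x$ because $l>0$ forces
$k\geq1$.
\end{proof}

While $\partial$ fixes the first entry, $\delta_a$ moves it strictly further
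from $a$. So the generators with $d(a,x_0)\geq j$ span a subcomplex $F^j$ of
$P_l(a)$, with $F^0=P_l(a)$ and $F^{l+1}=0$. The \emph{layers} of this
filtration are
\begin{equation}\label{layers}
  F^j/F^{j+1}=\bigoplus_{u\,:\,d(a,u)=j}C_{l-j}(u).
\end{equation}
Layer $0$ is $C_l(a)$, and all the other layers involve lengths less than $l$.
Our inductions for products and unions use the following consequence of the
long exact sequence in homology.
\begin{itemize}
\item[($\ast$)] If a finitely filtered complex is acyclic, and so are its
layers $F^j/F^{j+1}$ for $j\geq1$, then $F^0/F^1$ is acyclic.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{euler}]
Each $C_l(u)$ has finite total rank, so we may put
$w(u)=\sum_l\chi(C_l(u))q^l$. By~\eqref{layers} and Lemma~\ref{cone},
\[
  \sum_u q^{d(a,u)}w(u)=\sum_l\chi(P_l(a))\,q^l=1.
\]
So $w$ solves~\eqref{weighting}, and
$\#X=\sum_l\chi(\MC_{\ast,l}(X))q^l=\sum_l\chi(\MH_{\ast,l}(X))q^l$.
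\end{proof}

\section{Proof of the K\"unneth theorem}\label{kunneth:section}

We begin with the standard computation of the boundary of a shuffle product,
allowing for the extra face $\delta$.

\begin{lemma}\label{leibniz}
Let $v=(a,b)$ be a vertex of $G\cp H$, and let $x\in P_m(a)$ and
$y\in P_n(b)$ be generators, with $x$ of degree $r$. Then
\[
  \partial^v(x\cp y)=(\partial^a x)\cp y+(-1)^r\,x\cp(\partial^b y).
\]
The same formula holds with $\partial$ in place of $\partial^v$, $\partial^a$
and $\partial^b$.
\end{lemma}

\begin{proof}
A term on the left comes from deleting a point $(i,j)$, other than the last,
from a path $\sigma$. Its sign is $(-1)^{n(\sigma)+i+j}$. If the point is a
corner, the term cancels against the one from the path that takes the two
steps at this corner in the opposite order.

Otherwise, suppose that the step leaving $(i,j)$ is horizontal. Then $(i,j)$
is the only point of $\sigma$ in column $i$. As distances in $G\cp H$ are
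sums, its deletion survives exactly when that of $x_i$ survives in
$\partial^a x$. We obtain in this way each term of
$(x_0,\ldots,\widehat{x_i},\ldots,x_r)\cp y$ once. The path has lost a
horizontal step with $j$ vertical steps before it, so the relative sign is
$(-1)^{i+j}(-1)^j=(-1)^i$. These terms therefore sum to $(\partial^a x)\cp y$.
If instead the step is vertical, it has $r-i$ horizontal steps after it. The
relative sign is then $(-1)^{r+j}$, and the terms sum to
$(-1)^r x\cp(\partial^b y)$.

For the last claim, keep only the terms that start at $(x_0,y_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kunneth}]
We show by induction on $l$ that, for every vertex $v=(a,b)$, the exterior
product
\[
  E_{l,v}\colon\bigoplus_{m+n=l}C_m(a)\otimes C_n(b)\longrightarrow C_l(v)
\]
is a quasi-isomorphism. For $l=0$ it is an isomorphism. For $l>0$ consider
\[
  \cp\colon\bigoplus_{m+n=l}P_m(a)\otimes P_n(b)\longrightarrow P_l(v),
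\]
which is a chain map by Lemma~\ref{leibniz}. By Lemma~\ref{cone}, the target
is contractible and every summand of the source has a contractible factor.
So the mapping cone is acyclic. Filter the source by $d(a,x_0)+d(b,y_0)$ and
the target as in~\eqref{layers}. The map respects these filtrations, and on
layer $j$ it is the direct sum of the $E_{l-j,u}$ with $d(v,u)=j$. By
induction the layers $j\geq1$ of the mapping cone are acyclic. By~($\ast$)
so is layer $0$, which is the mapping cone of $E_{l,v}$.

Summing over $l$ and $v$ shows that $\cp$ is a quasi-isomorphism from
$\MC_{\ast,\ast}(G)\otimes\MC_{\ast,\ast}(H)$ to $\MC_{\ast,\ast}(G\cp H)$.
It is natural, since a product of maps $f\times g$ preserves the length of
$z_\sigma$ exactly when $f$ preserves that of $x$ and $g$ preserves that of
$y$. To finish, apply the algebraic K\"unneth
theorem~\cite[Theorem~3B.5]{Hatcher}: for chain complexes $A$ and $B$ of free
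abelian groups there is a natural short exact sequence
\[
  0\to\HH_\ast(A)\otimes\HH_\ast(B)\to\HH_\ast(A\otimes B)
  \to\Tor(\HH_{\ast-1}(A),\HH_\ast(B))\to0,
\]
and it splits.
\end{proof}

\section{Proof of the excision and Mayer--Vietoris theorems}
\label{MV:section}

Throughout this section $(X;G,H)$ is a projecting decomposition and
$K=G\cap H$. We first collect the elementary metric facts that we need;
compare~\cite[Section~4]{Leinster}.

\begin{lemma}\label{metric}
The subgraphs $G$ and $H$ are convex in $X$. The projection
$\pi\colon H_K\to K$ is a map of graphs that fixes $K$, and
\begin{equation}\label{gate}
  d(h,g)=d(h,\pi(h))+d(\pi(h),g)\qquad\text{for all }h\in H_K,\ g\in G.
\end{equation}
\end{lemma}

\begin{proof}
In a path between vertices of $G$, each maximal run of edges outside $G$ has
both ends in $K$, and can be replaced by a path in $K$ that is no longer.
So $G$ is convex, and likewise $H$. Any path from $h$ to $g$ meets $K$ at some
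vertex $u$, and so has length at least $d(h,\pi(h))+d(\pi(h),u)+d(u,g)$.
With the triangle inequality this gives~\eqref{gate}. Taking $g=h\in K$ shows
that $\pi$ fixes $K$. Finally, label any $h,h'\in H_K$ so that
$d(h',\pi(h'))\leq d(h,\pi(h))$. Then
\[
  d(h,\pi(h))+d(\pi(h),\pi(h'))=d(h,\pi(h'))\leq d(h,h')+d(h',\pi(h')),
\]
whence $d(\pi(h),\pi(h'))\leq d(h,h')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MV}, assuming Theorem~\ref{excision}]
By convexity we have a short exact sequence of complexes
\[
  0\to\MC_{\ast,\ast}(K)\to\MC_{\ast,\ast}(G)\oplus\MC_{\ast,\ast}(H)
  \to\MC_{\ast,\ast}(G,H)\to0
\]
with first map $(j^G_\#,-j^H_\#)$. Define a chain map
$\rho\colon\MC_{\ast,\ast}(H)\to\MC_{\ast,\ast}(K)$ to be $\pi_\#$ on the
generators lying in $H_K$, and $0$ on those lying in other components of $H$.
Then $(c,c')\mapsto-\rho(c')$ splits the sequence, which therefore remains
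split exact in homology. Excision identifies the last term with
$\MH_{\ast,\ast}(X)$. Decomposition maps commute with the inclusions, and
projecting ones also commute with $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{excision}]
The quotient $\MC_{\ast,l}(X)/\MC_{\ast,l}(G,H)$ is a direct sum of complexes
$Q_l(a,b)$, indexed by the first entry $a$ and the last entry $b$. We prove by
induction on $l$ that these are all acyclic. They vanish for $l=0$, so let
$l>0$. Reversing tuples identifies $Q_l(a,b)$ with $Q_l(b,a)$, up to the sign
of the differential in each degree. So we may assume that either
$a,b\notin H$ or $a\in H$.

Let $P$ be the summand of $P_l(a)$ spanned by the generators that end at $b$.
Let $P^G$, $P^H$ and $P^K$ be its subcomplexes spanned by the generators lying
in $G$, $H$ and $K$. As in~\eqref{layers}, the complex
\[
  R=P/(P^G+P^H)
\]
has layers $\bigoplus_{d(a,u)=j}Q_{l-j}(u,b)$. By induction and~($\ast$), it
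is enough to show that $R$ is acyclic.

If $a,b\notin H$, then $P^H=0$ and $a\in G$. The contraction
$c\mapsto a\cdot c$ of $P$ preserves $P^G$, so it contracts $R$.

If $a\in H$, the same contraction preserves $P^H$, so it contracts the middle
term of the exact sequence
\[
  0\to P^G/P^K\to P/P^H\to R\to0.
\]
It remains to treat $P^G/P^K$. This is zero if $a\notin H_K$, for then no path
leads from $a$ to $G$. Otherwise put $p=\pi(a)$ and $m=l-d(a,p)$.
By~\eqref{gate}, distances to $G$ from $a$ and from $p$ differ by the constant
$d(a,p)$. Hence $\delta_a=\delta_p$ on $P^G$, and $P^G$ is exactly the
subcomplex of $P_m(p)$ spanned by the generators that lie in $G$ and end at
$b$. If $m\leq0$ the only possible generator is $(p)$, so $P^G=P^K$. If $m>0$
then $c\mapsto p\cdot c$ contracts $P^G/P^K$ by Lemma~\ref{cone}, since
$p\in K$.
\end{proof}

\section{Proof of the diagonality of joins}\label{join:section}

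Let $X=G\join H$ with $G$ and $H$ non-empty. No distance in $X$ exceeds $2$,
and vertices at distance $2$ belong to the same side. In this section $x$, $y$
and $z$ denote vertices, and the only thing we need from
Section~\ref{cone:section} is formula~\eqref{front}. Call a chain
\emph{$x$-long} if each of its generators begins $(x,z,\ldots)$ for some $z$
with $d(x,z)=2$.

\begin{lemma}\label{long}
Let $x$ and $y$ be on opposite sides. Every $x$-long cycle is the boundary of
a chain whose generators all begin $(x,y,\ldots)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{joins}, assuming Lemma~\ref{long}]
There are no generators with $k>l$ or with $k=0<l$. We show by induction on
$l$ that, for every vertex $x$, every cycle $c\in C_l(x)$ of degree $k$ with
$0<k<l$ is a boundary. Write $c=x\cdot(s+t)$, where the generators of $s$ start
at distance $1$ from $x$ and those of $t$ start at distance $2$.
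By~\eqref{front}, the part of $\partial c$ whose second entry is adjacent to
$x$ is $-x\cdot\partial s$. So $s$ is a cycle in $\MC_{k-1,l-1}(X)$. By
induction $s=\partial s'$, and since $\partial$ fixes first entries we may
take the generators of $s'$ to start at neighbours of $x$. Then
\[
  c+\partial(x\cdot s')=x\cdot(t-\delta_x s')
\]
is an $x$-long cycle. The side opposite $x$ is non-empty, so this cycle is a
boundary by Lemma~\ref{long}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{long}]
We induct on the degree, for all pairs $x,y$ at once. In degree $0$ the only
$x$-long chain is zero. Now let $x\cdot t$ be an $x$-long cycle of positive
degree. The generators of $t$ start at distance $2$ from $x$, and hence at
neighbours of $y$. Since no distance exceeds $2$ we have $\delta_x t=0$,
so~\eqref{front} gives $\partial t=0$. Therefore
\[
  \partial(y\cdot t)=-y\cdot\delta_y t.
\]
This is a $y$-long cycle of degree one less than that of $x\cdot t$. By
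induction it equals $\partial e$, where the generators of $e$ begin
$(y,x,\ldots)$. Thus $e-y\cdot t$ is a cycle whose generators start at $y$.
Moreover $\delta_x e=0$ and $\delta_x(y\cdot t)=t$, so~\eqref{front} gives
\[
  \partial\bigl(x\cdot(e-y\cdot t)\bigr)=x\cdot t.\qedhere
\]
\end{proof}

\end{document}
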